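\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
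\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Hodge loci, Bott--Chern cohomology, and quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classes of Hodge loci in the Bott--Chern cohomology of arithmetic quotients of period domains, pure or mixed. We show that in every genus their generating series is a Siegel quasimodular form, and we compute its modular completion. For pure Hodge structures the non-holomorphic terms vanish in de Rham cohomology, and we recover a theorem of Garcia. In general they survive in Bott--Chern cohomology. In genus one we find the exact depth of the series for every pure period domain whose middle Hodge number is large enough.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

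This paper concerns the generating series of Hodge loci on arithmetic quotients of period domains. For pure polarized Hodge structures, Garcia \cite{Garcia} proved that this series is a Siegel modular form with values in de Rham cohomology. We extend his theorem in two ways: the Hodge structures may be mixed, and the classes are taken in Bott--Chern cohomology. In this generality the series is quasimodular, and either extension alone can destroy modularity. The proofs rest on a Laplace operator that acts nilpotently on a Thom class. The precise statements follow.

\subsection{Hodge loci in mixed period domains}\label{ss:intro1}
Let $\D$ be a connected component of the period domain of graded-polarized mixed Hodge structures with given Hodge numbers on a rational vector space $H$. After a Tate twist, Hodge classes are the rational vectors in $F^0\cap W_0$, so we assume that $H=W_0$. Put
\[
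W=W_{-1},\qquad V=H/W\neq0,\qquad m=\dim V,\qquad n=\dim W.
\]
We write $(\cdot,\cdot)$ for the polarization of $V$ and for its pullback to $H$. Let $L\subset V$ be an even lattice and let $\Lambda\subset H$ be a lattice with image $L^\vee$. Let $\Gamma$ be a neat arithmetic group that preserves all these data and acts trivially on $L^\vee/L$. The complex manifold $X=\Gamma\backslash\D$ carries the holomorphic bundle $\cE=(H\otimes\cO)/\cF^0$, whose rank we denote by $p$ and assume to be positive.

For $v=(v_1,\dots,v_r)\in H^r$, put $Q(v)=\frac12((v_a,v_b))_{a,b}$ and let $\D_v$ be the locus where every $v_a$ is a Hodge class. Given $T\in\Sym_r(\Q)$ and $\mu\in(L^\vee/L)^r$, let $\Lambda(T,\mu)$ be the set of $v\in\Lambda^r$ with $Q(v)=T$ and with image in $\mu+L^r$. The current $\sum_{v\in\Lambda(T,\mu)}\delta_{\D_v}$ descends to $X$, and we denote its Bott--Chern class by $Hdg(T,\mu)$.

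\begin{theorem}\label{thm:A}
For every $r\geq1$, the series
\begin{equation}
\Theta_r=\sum_{\mu}\sum_{T\geq0}Hdg(T,\mu)\cup c^{top}(\cE)^{r-\rk T}\,q^T\,\mathbf e_\mu
\end{equation}
is a Siegel quasimodular form of weight $\frac m2+n$ for the Weil representation of $L$, with values in $H^{rp,rp}_{BC}(X)$.
\end{theorem}

In particular, its coefficients span a finite-dimensional space. Theorem~\ref{thm:completion} gives the modular completion of $\Theta_r$. It applies to virtual Hodge loci over an arbitrary complex manifold, with no assumption of compactness or horizontality.

For example, let the base be an abelian variety $A$ of dimension $g$, viewed as the space of extensions of $\Z$ by $H_1(A,\Z)$. The Hodge loci are the torsion subgroups $A[j]$, and their degrees form the series $\sum_{j\in\Z}j^{2g}q^{j^2/4}\mathbf e_{j/2}$, of weight $\frac12+2g$ and depth $g$. So in the mixed case modularity already fails in de Rham cohomology.

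\subsection{The depth of the series for pure Hodge structures}
Now let $W=0$ and let $V$ be indefinite, as in \cite{Garcia}. Let $j_0$ be the least odd positive integer with $h^{j_0,-j_0}\neq0$, and put
\[
p_0=\sum_{i\geq j_0}h^{i,-i}\ \leq\ p=\sum_{i\geq1}h^{i,-i}.
\]
Thus $p_0=p$ when $h^{1,-1}\neq0$.

\begin{theorem}\label{thm:B}
Assume that $W=0$.
\begin{enumerate}[label=(\alph*)]
\item The depth of $\Theta_r$ is at most $rp-1$. Its image in de Rham cohomology is modular. Its pullback to $H^{rp,rp}_{BC}(S)$ under any horizontal holomorphic map $S\to X$ is also modular.
\item The depth of $\Theta_1$ is at most $p_0-1$. If $h^{0,0}\geq5p+48$, then for all sufficiently small lattices $L$ the depth is exactly $p_0-1$, both in $H^{p,p}_{BC}(X)$ and in $H^p(X,\Omega^p)$.
\end{enumerate}
\end{theorem}

Here ``sufficiently small'' means contained in a suitable fixed lattice. Under the hypotheses of (b), the series is therefore modular if and only if $p_0=1$. In that case the line $F^{j_0}$ maps $\D$ holomorphically onto a Hermitian domain of type IV. We do not determine the exact depth for $r>1$ or for $W\neq0$.

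\subsection{Relation with earlier work}
The de Rham statement in Theorem~\ref{thm:B}(a) is the modularity theorem of \cite{Garcia}. As noted there, it also follows from the work of Kudla and Millson \cite{KM}. For Hermitian domains, $\ddb$-refinements were developed by Garcia and Sankaran \cite{GS}. The papers \cite{Garcia2,GGI} extend the theory to certain degenerations.

Remarks 5.3(2) of the arXiv version of \cite{Garcia} assert that modularity persists in $H_{BC}(X)$, on the basis of a $\ddb$-version of Lemma 4.2 whose proof is only indicated. Theorem~\ref{thm:B}(b) shows that this assertion fails in general, and Theorem~\ref{thm:A} replaces it. The de Rham theorem is not affected. The same remark leaves open whether Bott--Chern cohomology is finer than de Rham cohomology on these manifolds. We find that Hodge loci already detect the difference (Remarks~\ref{rem:final}).

Greer and Tayou \cite{GT} propose the study of such series for variations of mixed Hodge structure. In de Rham cohomology, the mixed case of Theorem~\ref{thm:A} is close to the theory of cycles with coefficients of Funke and Millson \cite{FM}. Related quasimodularity conjectures for families of abelian varieties appear in \cite{Oberdieck}. We take from \cite{Garcia} the idea of building theta series from characteristic forms of the tautological sections of $\cE$. Our differential equations are those of Vign\'eras \cite{Vigneras} and Roehrig \cite{Roehrig}, imposed only up to $\ddb$-exact forms. The scaling and Poisson summation in \S\ref{ss:average} are modelled on \cite{BC,BCG}.

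\subsection{Notation}
\begin{itemize}
\item $H^{d,d}_{BC}(A)$ : the closed elements of $A^{d,d}$ modulo $\ddb A^{d-1,d-1}$, for a double complex $A$. For a manifold, $A$ is the complex of smooth forms. No closures are taken.
\item $q^T=e^{2\pi i\tr(T\tau)}$, where $\tau=x+iy$ lies in the Siegel space $\mathfrak H_r$.
\item $[\cdot,\cdot]$ : the supercommutator.
\item A subset of a vector bundle over $X$ is \emph{bounded} if its closure is proper over $X$.
\end{itemize}

\section{Thom forms and Hodge loci}

We first isolate the properties of mixed Hodge structures that we use (\S\ref{ss:families}). We then introduce Thom forms (\S\ref{ss:thom}) and use them to represent Hodge loci by smooth forms (\S\ref{ss:virtual}).

\subsection{Families}\label{ss:families}
From now on $X$ may be any connected complex manifold, with universal cover $\widetilde X$. We assume that $\pi_1(X)$ acts on $(H,W,(\cdot,\cdot),\Lambda)$, trivially on $L^\vee/L$, and we use the same letters for the resulting local systems. We are given a surjection of holomorphic bundles
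\[
H\otimes\cO_X\to\cE,\qquad v\mapsto s_v,
\]
such that the image $\cE_W$ of $W\otimes\cO_X$ is a subbundle. We put $\cE_V=\cE/\cE_W$, and for $u\in V$ we write $s_u$ for the induced section of $\cE_V$. We require the following at every point.
\begin{enumerate}[label=(H\arabic*)]
\item The map $W_\R\to\cE_W$ is injective.
\item The form is positive definite on the kernel of $V_\R\to\cE_V$.
\item The subbundle $\cF=\cE_V^\vee$ of $V^\vee\otimes\cO=V\otimes\cO$ is isotropic.
\end{enumerate}
These conditions hold for a holomorphic family of graded-polarized mixed Hodge structures with $H=W_0$. Indeed $F^0\cap W_\R=0$, and (H2) and (H3) follow from the Riemann bilinear relations on $V$, with $\cF=F^1V$.

Fix norms on $H_\R$ and $V_\R$ and metrics on the bundles. By (H1), (H2) and compactness, over any compact subset of $\widetilde X$ there is a constant $C$ such that
\begin{equation}\label{eq:est}
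|u|^2\leq C\bigl((u,u)+C|s_u|^2\bigr),\qquad |v|\leq C(|u|+|s_v|)
\end{equation}
for all $v\in H_\R$ with image $u\in V_\R$. We fix $r$ and set $d=rp$ and $k=\frac m2+n$.

\subsection{Thom forms}\label{ss:thom}
Let $\mathcal G$ be a holomorphic bundle on $X$, and let $\delta_0$ be the current of integration along the zero section of its total space.

\begin{definition}
A \emph{Thom form} on $\mathcal G$ is a smooth form $U$ of the same bidegree as $\delta_0$ such that $U=\delta_0+\ddb g$ for a current $g$ with bounded support.
\end{definition}

To construct one, choose a metric $h$ and use the Euler--Green current of \cite[\S3]{BGS}. Suitably normalized, this is a locally integrable form $g_h$, smooth away from the zero section and compatible with base change, that satisfies
\[
\delta_0+\ddb g_h=c^{top}(\mathcal G,h).
\]
This identity can be pulled back by any holomorphic section transverse to the zero section. Let $g$ be the product of $g_h$ with a cutoff function that has bounded support and equals $1$ near the zero section. We call the resulting Thom form \emph{standard}. The support of $g$ can be placed in any neighbourhood of the zero section, and for transverse $\sigma$ we have
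\begin{equation}\label{eq:standard}
0^*U=c^{top}(\mathcal G,h),\qquad \sigma^*U=\delta_{\{\sigma=0\}}+\ddb\,\sigma^*g .
\end{equation}

\begin{lemma}\label{lem:thom}
\begin{enumerate}[label=(\alph*)]
\item Thom forms are preserved by bundle automorphisms and by products over $X$.
\item Two Thom forms on $\mathcal G$ differ by $\ddb$ of a smooth form with bounded support.
\item The Lie derivative of a Thom form along a real one-parameter group of holomorphic bundle automorphisms is $\ddb$ of a smooth form with bounded support.
\end{enumerate}
\end{lemma}

\begin{proof}
Automorphisms fix $\delta_0$, and $g\times U'+\delta_0\times g'$ is a potential for $U\times U'$. This proves (a). The forms in (b) and (c) are $\ddb$ of currents with bounded support, so Lemma~\ref{lem:smooth} applies.
\end{proof}

\subsection{Virtual classes}\label{ss:virtual}
Let $U$ be a Thom form on $\cE^r=\cE^{\oplus r}$. Define
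\begin{equation}\label{eq:Z}
Z(T,\mu)=\Bigl[\sum_{v\in\Lambda(T,\mu)}s_v^*U\Bigr]\in H^{d,d}_{BC}(X).
\end{equation}
By \eqref{eq:est}, this sum is locally finite, and it remains so when $U$ is replaced by any form with bounded support. The class is therefore independent of $U$. Taking $U$ standard shows that it commutes with base change.

\begin{proposition}\label{prop:cycles}
If $X=\Gamma\backslash\D$, then $Z(T,\mu)=Hdg(T,\mu)\cup c^{top}(\cE)^{r-\rk T}$.
\end{proposition}

\begin{proof}
Suppose first that $v_1,\dots,v_r$ are linearly independent. We check that $s_v$ is transverse to zero. The domain $\D$ is open in a homogeneous space of the complex group that preserves the weight filtration and the polarizations (see \cite{BBKT}). Hence it suffices to show, at a point of $\D_v$, that $\xi\mapsto(\xi v_a \bmod F^0)_a$ maps the Lie algebra of this group onto $\cE^r$.

By (H1), the images $u_a\in V$ are independent. So the elements of $\mathrm{Hom}(V,W)_\C$ give all of $\cE_W^r$. By (H2), the span of the $u_a$ has a dual basis $u_a^*$. Given $y_a\in\bigoplus_{i<0}V^{i,-i}$, the element
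\[
x\mapsto\sum_a\bigl((x,u_a^*)y_a-(x,y_a)u_a^*\bigr)
\]
of $\mathfrak{so}(V_\C)$ sends $u_a$ to $y_a$. These elements give all of $\cE_V^r$, and transversality follows.

In general, let $r'$ be the dimension of the span of the $v_a$. Choose $a\in O(r)$, depending only on the linear relations among the components of $v$, such that $va=(v',0)$ with $v'\in H_\R^{r'}$. Compare $U$ with $a^*(U_{r'}\times U_1\times\dots\times U_1)$, where $U_i$ is standard on $\cE^i$. We may assume that all these Thom forms have potentials supported in the open unit ball bundle of $\cE^r$. Lemma~\ref{lem:smooth} and \eqref{eq:standard} then give
\[
s_v^*U=\delta_{\D_v}\wedge c^{top}(\cE,h)^{r-r'}+\ddb g_v ,
\]
where $g_v$ is $\Gamma$-equivariant in $v$ and supported in $\{|s_v|<1\}$. The sum of the $g_v$ over $\Lambda(T,\mu)$ is locally finite. Finally, $r'=\rk T$ whenever $\D_v\neq\emptyset$.
\end{proof}

\section{Differential equations for the Thom class}

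In this section we replace the sum over $\Lambda\cap W$ in \eqref{eq:Z} by an integral (\S\ref{ss:average}). We then study the action of Euler and Laplace operators on the resulting class, first in general (\S\ref{ss:nilp}) and then for $W=0$ (\S\ref{ss:pure}).

\subsection{Averaging over $W$}\label{ss:average}
A local flat section $w$ of $W_\R^r$ acts on $\cE^r$ by the holomorphic translation $t_w$ through $s_w$. Put $\Lambda_W=\Lambda\cap W$. For a form or current $\alpha$ with bounded support, set
\[
\Per\alpha=\sum_{w\in\Lambda_W^r}t_w^*\alpha,\qquad \Av\alpha=\int_{W_\R^r}t_w^*\alpha\,dw,
\]
where $\Lambda_W^r$ has covolume one. Both operators are well defined by (H1), and they commute with $\partial$ and $\db$.

Let $\cT$ be the double complex of smooth $W_\R^r$-invariant forms on $\cE^r$ whose support has bounded image in the real bundle $\cE^r/W_\R^r$. By Lemma~\ref{lem:thom}(b), the class
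\[
c=[\Av U]\in H^{d,d}_{BC}(\cT)
\]
does not depend on $U$. For $\alpha\in\cT$ and $u\in V_\R^r$, put $\alpha(u)=s_v^*\alpha$, where $v\in H_\R^r$ is any lift of $u$. This is a form on $\widetilde X$. By \eqref{eq:est}, we obtain linear maps
\[
Z(T,\mu;\cdot):H^{d,d}_{BC}(\cT)\to H^{d,d}_{BC}(X),\qquad
[\alpha]\mapsto\Bigl[\sum_{u\in\mu+L^r,\ Q(u)=T}\alpha(u)\Bigr].
\]

\begin{proposition}\label{prop:average}
We have $Z(T,\mu;c)=Z(T,\mu)$.
\end{proposition}

\begin{proof}
We may assume that $W\neq0$. Put $R=\Per-\Av$. It is enough to write $RU=\ddb\beta$, where $\beta$ is a smooth form on the complex manifold $\cE^r/\Lambda_W^r$ whose support has bounded image in $\cE_V^r$. Indeed, the sum of the pullbacks of $\beta$ over all $u\in\mu+L^r$ with $Q(u)=T$ is then locally finite by \eqref{eq:est}.

By Lemma~\ref{lem:smooth}, we may allow $\beta$ to be a current, so we may replace $U$ by $\delta_0$. Now $R\delta_0$ is a direct image from $\cE_W^r/\Lambda_W^r$, which lies over the zero section of $\cE_V^r$. It therefore suffices to prove that $RU_W$ is $\ddb$-exact on $\cE_W^r/\Lambda_W^r$ for a Thom form $U_W$ on $\cE_W^r$, with no condition on supports.

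Let $[t]$ denote multiplication by $t>0$ on $\cE_W^r$. Lemma~\ref{lem:thom}(c) gives a smooth $\psi$ with bounded support such that $t\frac d{dt}[t]^*U_W=\ddb[t]^*\psi$. Let $\alpha$ be $U_W$ or $\psi$. In local coordinates $\zeta$ on $\cE_W^r$, every coefficient of $t_w^*[t]^*\alpha$ has the form $G(\zeta,t,tw)$. Here $G$ is smooth up to $t=0$ and has compact support in its last variable, uniformly for $0\le t\leq 1$ and locally uniformly in $\zeta$. Poisson summation gives
\[
\sum_{w\in\Lambda_W^r}G(\zeta,t,tw)-\int G(\zeta,t,tw)\,dw
=t^{-rn}\sum_{\lambda\neq0}\widehat G(\zeta,t,\lambda/t).
\]
As $t\to0$, this is $O(t^M)$ for every $M$, together with all its derivatives in $\zeta$. Hence
\[
RU_W=\ddb\int_0^1R[t]^*\psi\,\frac{dt}t.\qedhere
\]
\end{proof}

\subsection{Euler and Laplace operators}\label{ss:nilp}
The group $GL_r(\R)$ acts on $\cE^r$ on the right. Let $E_{ab}$ be the Lie derivative along the linear vector field $x_a\,\partial/\partial x_b$. For a local flat section $e$ of $H_\R$, let $D^a_e$ be the Lie derivative along translation by $s_e$ in the $a$-th factor. On $\cT$, this operator depends only on the image of $e$ in $V_\R$. Choose local lifts $e_i$ of a flat basis of $V_\R$, and let $(g^{ij})$ be the inverse of its Gram matrix. The operators
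\[
\Delta_{ab}=\sum_{i,j}g^{ij}D^a_{e_i}D^b_{e_j}
\]
are globally defined, commuting endomorphisms of the double complex $\cT$. We write $\Delta=(\Delta_{ab})$ for the symmetric matrix they form. On the functions $u\mapsto\alpha(u)$, the $E_{ab}$ and $\Delta_{ab}$ act as the usual Euler and Laplace operators of $V_\R^r$.

A change of variables shows that $a^*\Av\alpha=|\det a|^n\Av a^*\alpha$ for $a\in GL_r(\R)$. Combining this with Lemma~\ref{lem:thom}(c) and the relation $[E_{ab},D^{a'}_e]=-\delta_{aa'}D^b_e$, we find that
\begin{equation}\label{eq:euler}
E_{ab}\,c=n\delta_{ab}\,c,\qquad [E_{ab},\tr\Delta]=-2\Delta_{ab}.
\end{equation}

A local holomorphic section $\sigma$ of $\cE^r$ defines a vertical holomorphic vector field on the total space. Let $\iota_\sigma$ and $\bar\iota_\sigma$ be the contractions with this field and with its conjugate. Put $L_\sigma=[\partial,\iota_\sigma]$ and $\bar L_\sigma=[\db,\bar\iota_\sigma]$. All these operators preserve $\cT$ and supercommute with each other. For a holomorphic function $h$ on the base, they satisfy
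\begin{equation}\label{eq:cartan}
[\db,\iota_\sigma]=[\partial,\bar\iota_\sigma]=0,\qquad
L_{h\sigma}=hL_\sigma+dh\wedge\iota_\sigma .
\end{equation}
When $\sigma$ is $s_e$ in the $a$-th factor, we write $\iota^a_e$, $L^a_e$, and so on. Then $D^a_e=L^a_e+\bar L^a_e$.

\begin{proposition}\label{prop:nilp}
There is an integer $N$ such that every product of $N+1$ of the operators $\Delta_{ab}$ vanishes on $H^{d,d}_{BC}(\cT)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone} and complex conjugation, it is enough to prove nilpotence on the $\db$-cohomology of $\cT$. The complex $\cT$ consists of the global sections of a bounded complex of fine sheaves on $X$. By the hypercohomology spectral sequence, it then suffices to show that every product of $d+1$ operators $\Delta_{ab}$ vanishes on the $\db$-cohomology sheaves.

This is a local question. Holomorphic forms on $X$, the $\iota_\sigma$ and the $L_\sigma$ generate a supercommutative algebra that acts on these sheaves. Let $I$ be the ideal generated by the $\iota_\sigma$. Since $\cE^r$ has rank $d$, we have $I^{d+1}=0$.

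The operators $\bar L_\sigma$ act by zero. Hence $\Delta_{ab}$ acts as $\sum g^{ij}L^a_{e_i}L^b_{e_j}$. By \eqref{eq:cartan}, modulo $I$ this operator depends only on the tensor
\[
\sum g^{ij}s_{e_i}\otimes s_{e_j}\in\cE\otimes\cE .
\]
The image of this tensor in $\cE_V\otimes\cE_V$ is the restriction of the bilinear form to $\cF$, which is zero by (H3). So the tensor lies in $\cE_W\otimes\cE+\cE\otimes\cE_W$. It follows that, modulo $I$, our operator lies in the ideal generated by the $L^a_w$ and $L^b_w$ with $w\in W_\R$. But $D^a_w=0$ on $\cT$, so $L^a_w=-\bar L^a_w$ acts by zero on the cohomology sheaves. Thus every $\Delta_{ab}$ acts through $I$.
\end{proof}

\subsection{The pure case}\label{ss:pure}
Suppose that $W=0$. Then no lifts are involved, and the operators
\[
K_{ab}=\sum g^{ij}\iota^a_{e_i}L^b_{e_j},\qquad
\Delta'_{ab}=[\partial,K_{ab}]=\sum g^{ij}L^a_{e_i}L^b_{e_j}
\]
are globally defined. So are their conjugates $\bar K_{ab}$ and $\Delta''_{ab}$. Let $f_1,\dots,f_p$ be a local frame of $\cF$, and let $\iota^a_1,\dots,\iota^a_p$ be the contractions given by the dual frame in the $a$-th factor. From \eqref{eq:cartan} and $(f_i,f_j)=0$ we get
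\begin{equation}\label{eq:K}
K_{ab}=-\sum_{i,j}(f_i,df_j)\wedge\iota^a_i\iota^b_j .
\end{equation}

\begin{proposition}\label{prop:pure}
If $W=0$, one can take $N=d-1$ in Proposition~\ref{prop:nilp}. The image of each $\Delta_{ab}$ on $H^{d,d}_{BC}(\cT)$ dies in the de Rham cohomology of $\cT$. If the family is a variation of Hodge structure, one can take $N=0$.
\end{proposition}

\begin{proof}
Let $\alpha\in\cT^{d,d}$ be closed. By \eqref{eq:cartan},
\[
\sum g^{ij}L^a_{e_i}\bar L^b_{e_j}\alpha=-\ddb\sum g^{ij}\iota^a_{e_i}\bar\iota^{\,b}_{e_j}\alpha,
\qquad
\Delta'_{ab}\Delta''_{a'b'}\alpha=-\ddb K_{ab}\bar K_{a'b'}\alpha .
\]
On Bott--Chern classes, a nonempty product of operators $\Delta_{ab}$ is therefore the sum of the corresponding product of the $\Delta'_{ab}$ and that of the $\Delta''_{ab}$.

By \eqref{eq:K}, we have $K_{ab}\in I^2$ and $\Delta'_{ab}\in I$. A product of $j\geq1$ operators $\Delta'$ applied to $\alpha$ equals $\partial(K\Delta'\cdots\Delta'\alpha)$. The operator in parentheses lies in $I^{j+1}$, so it vanishes for $j\geq d$. The form in parentheses is $\db$-closed, which gives exactness in de Rham cohomology. The same reasoning applies to $\Delta''$.

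Finally, Griffiths transversality says that $df_j$ takes values in $\cF^0=\cF^\perp$. In that case $K_{ab}=0$.
\end{proof}

\section{Theta series and quasimodularity}

After recalling the definition of quasimodular forms (\S\ref{ss:qm}), we turn the class $c$ into a Schwartz form (\S\ref{ss:weil}). The space $H_{BC}(X)$ need not be Hausdorff, so we cannot argue by pairing with test forms. We use instead a closed range lemma on Siegel space (\S\ref{ss:closed}), and we prove the main theorem in \S\ref{ss:fourier}.

\subsection{Quasimodular forms}\label{ss:qm}
Let $G'=Mp_{2r}(\R)$ and $\Gamma'=Mp_{2r}(\Z)$. Let $K'\subset G'$ be the inverse image of $U(r)$, let $\chi=\det^k$ be its character of weight $k$, and let $\mathfrak p^-$ be the space of lowering operators. We write $\omega$ for the Weil representation of $G'$ on $\mathcal S(V_\R^r)$. For a Schwartz function $\Psi$, the series
\[
\theta_\Psi(g)=\sum_\mu\sum_{u\in\mu+L^r}\omega(g)\Psi(u)\,\mathbf e_\mu
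\]
has moderate growth, with a bound given by a continuous seminorm of $\Psi$. It transforms on the left under $\Gamma'$ by the finite Weil representation $\rho$, which is denoted by $\rho_L^\vee$ in \cite{Garcia}. We identify functions $f$ on $G'$ of right $K'$-type $\chi$ with the functions $\det(y)^{-k/2}f(g_\tau)$ on $\mathfrak H_r$, where $g_\tau=n(x)m(y^{1/2})$.

Let $\cN_k^N$ be the space of functions on $\mathfrak H_r$ of weight $k$ and type $\rho$ that have an expansion $\sum_{T\geq0}P_T(y^{-1})q^T$, with polynomials $P_T$ of degree at most $N$. These are the nearly holomorphic modular forms of \cite{Shimura}. A formal series with coefficients in a vector space $B$ is \emph{quasimodular of weight $k$ and depth at most $N$} if it is obtained from an element of the algebraic tensor product $B\otimes\cN_k^N$ by setting $y^{-1}=0$. We call such an element a \emph{completion} of the series. Depth zero means that the series is modular.

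\subsection{A Schwartz form}\label{ss:weil}
Let $\cA$ be the double complex of $\pi_1(X)$-invariant smooth forms on $\widetilde X$ with values in $\mathcal S(V_\R^r)$. Put $\gamma(u)=e^{-2\pi\tr Q(u)}$. If $\alpha\in\cT$, then \eqref{eq:est} shows, locally on $\widetilde X$, that all derivatives of $\alpha(u)$ grow at most polynomially in $u$. It also shows that $\tr Q(u)\geq\epsilon|u|^2-C$ on their support. Thus $\alpha\gamma\in\cA$.

In the Schr\"odinger model, $\mathfrak p^-$ and $\mathrm{Lie}(K')_\C=\mathfrak{gl}_r(\C)$ have bases that act on $\alpha\gamma$ by applying to $\alpha$ the operators
\begin{equation}\label{eq:vign}
\Delta_{ab}\qquad\text{and}\qquad E_{ab}+\frac m2\delta_{ab}-\frac1{4\pi}\Delta_{ab},
\end{equation}
respectively; compare \cite{Vigneras,Roehrig}. For a positive definite form, these are the usual harmonic oscillator formulas conjugated by the Gaussian. As identities of polynomial differential operators, they hold in every signature.

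Take $N$ as in Proposition~\ref{prop:nilp}, and put
\[
\alpha=\sum_{j=0}^N\frac1{j!}\Bigl(-\frac{\tr\Delta}{8\pi}\Bigr)^j\Av U .
\]

\begin{lemma}\label{lem:schwartz}
There is a form $\Psi\in\alpha\gamma+\ddb\cA^{d-1,d-1}$ of $K'$-type $\chi$ such that $\omega(Y)\Psi\in\ddb\cA$ for all $Y\in\Sym^{N+1}\mathfrak p^-$.
\end{lemma}

\begin{proof}
The class of $\alpha$ is $\exp(-\tr\Delta/8\pi)c$. By \eqref{eq:euler}, it satisfies
\[
\Bigl(E_{ab}-\frac1{4\pi}\Delta_{ab}\Bigr)[\alpha]=n\delta_{ab}[\alpha].
\]
In view of \eqref{eq:vign}, for $A\in\mathrm{Lie}(K')$ we can write $(\omega(A)-d\chi(A))(\alpha\gamma)=\ddb\eta_A$, with $\eta_A\in\cA$ linear in $A$. For $\kappa=e^A$, integration gives
\[
\chi(\kappa)^{-1}\omega(\kappa)(\alpha\gamma)-\alpha\gamma
=\ddb\int_0^1\chi(e^{tA})^{-1}\omega(e^{tA})\eta_A\,dt .
\]
The group $K'$ is compact and connected, so it admits a bounded measurable logarithm. Averaging over $K'$, we see that the $\chi$-isotypic projection $\Psi$ of $\alpha\gamma$ lies in $\alpha\gamma+\ddb\cA$. The last assertion follows from \eqref{eq:vign} and the choice of $N$.
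\end{proof}

\subsection{A closed range lemma}\label{ss:closed}
Fix a basis $(Y_i)$ of $\Sym^{N+1}\mathfrak p^-$. For a positive function $\varrho$ on $\Gamma'\backslash G'/K'$, let $L^2_\varrho$ be the space of functions on $G'$ of left type $\rho$ that are square integrable on $\Gamma'\backslash G'$ with weight $\varrho$.

\begin{lemma}\label{lem:closed}
There exist a smooth, positive, rapidly decreasing function $\varrho$ and a finite-dimensional subspace $\cN'\subset L^2_\varrho$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The elements of $\cN'$ have weight $k$. They are polynomials of degree at most $N$ in $y^{-1}$, with holomorphic coefficients.
\item If a bounded functional $\ell$ on $L^2_\varrho$ vanishes on $\cN'$, then there are bounded functionals $\ell_i$ such that $\ell(f)=\sum_i\ell_i(Y_if)$ for every smooth $f$ of type $\rho$ and weight $k$ whose right derivatives all have moderate growth.
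\end{enumerate}
\end{lemma}

\begin{proof}
For $f$ of weight $k$, the collection $f^{(j)}=(Yf)_{Y\in\Sym^j\mathfrak p^-}$ is a section of a hermitian automorphic vector bundle $\mathcal G_j$, and $\db f^{(j)}$ is identified with $f^{(j+1)}$. Let $\mathcal L$ be the line bundle of weight one.

We use H\"ormander's estimate on a complete K\"ahler manifold \cite[Ch.~VIII]{Demailly}. It states that, if the tensor product of a hermitian bundle with the anticanonical bundle is uniformly Nakano positive, then every $\db$-closed $L^2$ form of type $(0,1)$ with values in the bundle has an $L^2$ primitive, with a uniform bound on its norm. We apply it on a torsion-free finite cover of $\Gamma'\backslash\mathfrak H_r$. By homogeneity, the hypothesis holds for the bundles $\mathcal G_j\otimes\mathcal L^t$ with $0\leq j\leq N$ when $t$ is large. Consequently, whenever a section $F$ of one of them and $\db F$ are square integrable,
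\begin{equation}\label{eq:hormander}
\|F\|\leq\|\Pi F\|+C\|\db F\|.
\end{equation}
Here $\Pi$ is the orthogonal projection onto the finite-dimensional space of square integrable holomorphic modular forms.

Take $t$ sufficiently large and divisible. By the projectivity of the Satake compactification, there are cusp forms $h_1,\dots,h_s$ of weight $t$ with no common zero in $\mathfrak H_r$. Put $\varrho=\det(y)^t\sum|h_i|^2$. Let $\mathcal B$ be the Hilbert space of those $f$ of weight $k$ whose distributional derivatives $f^{(0)},\dots,f^{(N+1)}$ lie in $L^2_\varrho$. Applying \eqref{eq:hormander} to the sections $h_if^{(j)}$, successively for $j=N,\dots,0$, we obtain
\[
\|f\|_{\mathcal B}\leq C'\bigl(\|f^{(N+1)}\|_\varrho+\|\Pi'f\|\bigr),
\]
where $\Pi'$ is a bounded operator of finite rank. Therefore $f\mapsto f^{(N+1)}$ has closed range and a finite-dimensional kernel $\cN'$. The Hahn--Banach theorem now gives (b). The elements of $\cN'$ are smooth by ellipticity, and (a) is the standard description of the functions killed by $\Sym^{N+1}\mathfrak p^-$ \cite[\S13]{Shimura}.
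\end{proof}

\subsection{The Fourier expansion}\label{ss:fourier}

\begin{theorem}\label{thm:completion}
For every family as in \S\ref{ss:families}, the series
\begin{equation}\label{eq:completion}
\widehat\Theta_r(\tau)=\sum_{\mu,T}Z\Bigl(T,\mu;\ \exp\Bigl(-\frac{\tr(y^{-1}\Delta)}{8\pi}\Bigr)c\Bigr)\,q^T\,\mathbf e_\mu
\end{equation}
is the Fourier expansion of an element of $H^{d,d}_{BC}(X)\otimes\cN_k^N$. It is a completion of $\sum Z(T,\mu)q^T\mathbf e_\mu$.
\end{theorem}

\begin{proof}
Take $\Psi$ from Lemma~\ref{lem:schwartz} and write $\omega(Y_i)\Psi=\ddb\eta_i$. The series $\theta_\Psi$ and $\theta_{\eta_i}$ are smooth forms on $X$ with values in $L^2_\varrho$, and $\theta_\Psi$ is closed. If a bounded functional $\ell$ vanishes on $\cN'$, then Lemma~\ref{lem:closed} gives
\[
\ell(\theta_\Psi)=\ddb\sum_i\ell_i(\theta_{\eta_i}).
\]
Hence the linear map $\ell\mapsto[\ell(\theta_\Psi)]$ factors through the dual of $\cN'$. In other words, there is an element $\Theta'\in H^{d,d}_{BC}(X)\otimes\cN'$ such that
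\[
\ell(\Theta')=[\ell(\theta_\Psi)]\qquad\text{for all bounded }\ell .
\]

We compute the Fourier coefficients of $\Theta'$. The forms $\theta_\Psi(g_\tau)$ and $\theta_{\alpha\gamma}(g_\tau)$ differ by $\ddb$ of a form that depends smoothly on $\tau$. Put $a=y^{1/2}$. Since $a^*\circ\tr\Delta=\tr(y^{-1}\Delta)\circ a^*$, we have
\begin{gather*}
\det(y)^{-k/2}\theta_{\alpha\gamma}(g_\tau)=\sum_\mu\sum_{u\in\mu+L^r}\alpha_y(u)\,q^{Q(u)}\mathbf e_\mu,\\
\alpha_y=\det(a)^{-n}a^*\alpha=\sum_{j=0}^N\frac1{j!}\Bigl(-\frac{\tr(y^{-1}\Delta)}{8\pi}\Bigr)^j\Av a^*U .
\end{gather*}
Integrating Lemma~\ref{lem:thom}(c) along the path $t\mapsto a^t$ gives $a^*U-U=\ddb\psi_y$. Here $\psi_y$ is smooth in $y$, and its support is bounded locally uniformly in $y$.

Now let $\ell$ extract the coefficient of $q^T\mathbf e_\mu$ and integrate it against a compactly supported smooth function of $y$. This functional is bounded. The formulas above show that it takes the same value on $\Theta'$ as on \eqref{eq:completion}. The two coefficients in question are smooth functions of $y$ with values in a finite-dimensional space, so they are equal.

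It remains to see that the coefficient vanishes if $T$ has a negative eigenvalue $-\epsilon$. By \eqref{eq:est} and a partition of unity, $\cE$ has a metric such that $(v,v)+|s_v|^2\geq0$ for all $v\in H_\R$. Then $|s_v|^2\geq2\epsilon$ everywhere, for every $v\in H_\R^r$ with $Q(v)=T$. If we represent $c$ using a Thom form supported in the open ball bundle of radius $\sqrt{2\epsilon}$, every term of the coefficient is zero. Thus $\Theta'$ lies in $H^{d,d}_{BC}(X)\otimes\cN^N_k$. The last assertion is Proposition~\ref{prop:average}.
\end{proof}

Together with Proposition~\ref{prop:cycles}, this proves Theorem~\ref{thm:A}. Proposition~\ref{prop:pure} then gives Theorem~\ref{thm:B}(a).

\section{The exact depth in genus one}

We now prove Theorem~\ref{thm:B}(b). Thus $W=0$, $r=1$ and $X=\Gamma\backslash\D$. The upper bound is proved in \S\ref{ss:upper}. For the lower bound, we describe the coefficients of \eqref{eq:completion} by principal parts (\S\ref{ss:pp}) and transfer them to a product of curves and an orthogonal Shimura variety (\S\S\ref{ss:product}--\ref{ss:operator}). A Fourier--Jacobi expansion then shows that they are not all zero (\S\ref{ss:FJ}).

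\subsection{The upper bound}\label{ss:upper}
Put $\cE'=(\cF^{j_0})^\vee$, and let $\cE''$ be the kernel of the projection $\pi:\cE\to\cE'$. A real vector orthogonal to $F^{j_0}$ lies in $\bigoplus_{|i|<j_0}V^{i,-i}$. Only even $i$ occur in this sum, so $\cE'$ also satisfies (H2) and (H3). Let $Z'(T,\mu)$ be the classes attached to $\cE'$, and let $U'$ be a Thom form on it.

The Euler--Green current of $\cE''$ shows that $\delta_0-c^{top}(\cE'',h)\wedge\pi^*\delta_0$ is $\ddb$ of a current supported on $\cE''$. By Lemma~\ref{lem:smooth},
\[
U-c^{top}(\cE'',h)\wedge\pi^*U'=\ddb\beta,
\]
where $\beta$ is smooth and its support has bounded image in $\cE'$. Pulling back and summing, we get
\[
Z(T,\mu)=c^{top}(\cE'')\cup Z'(T,\mu).
\]
Since $\cE'$ has rank $p_0$, Proposition~\ref{prop:pure} and Theorem~\ref{thm:completion} bound the depth by $p_0-1$.

\subsection{Principal parts}\label{ss:pp}
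Assume from now on that $j=p_0-1\geq1$ and $h^{0,0}\geq5p+48$. In genus one, a quasimodular form determines its completion \cite{KZ}. This holds in any weight: the transformation law of the $y^0$-coefficient is a polynomial in $c/(c\tau+d)$ from which all the other coefficients can be read off. It is therefore enough to find $T$ and $\mu$ such that $Z(T,\mu;\Delta^jc)$ is non-zero in $H^p(X,\Omega^p)$.

On the $\db$-cohomology of $\cT$, the operator $\Delta$ acts as the holomorphic differential operator $\Delta'$. Up to a non-zero constant, the Dolbeault class of $\delta_0$ comes from the section of the local cohomology sheaf $\mathcal H^p_0(\Omega^p_\cE)$ represented by the \v Cech cocycle $\bigwedge_i d\log\zeta_i$. Here the $\zeta_i$ are linear fibre coordinates and the cover consists of the sets $\{\zeta_i\neq0\}$. We apply $\Delta'^{\,j}$ to this section and pull back by $s_v$, for $v\neq0$. The result is the section of $\mathcal H^p_{\D_v}(\Omega^p)$ represented by
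\[
\Delta^j\Omega_v,\qquad\Omega_v=d\log(v,f_1)\wedge\dots\wedge d\log(v,f_p).
\]
In this formula $(f_i)$ is any local frame of $\cF$, and $\Delta$ is the Laplacian in the variable $v$. We call this section the \emph{principal part} $[\Delta^j\Omega_v]$. By construction, it is independent of the frame.

For $T>0$, the Dolbeault class of $Z(T,\mu;\Delta^jc)$ is thus obtained, up to a fixed non-zero constant, by forgetting supports in $\sum_{v\in\Lambda(T,\mu)}[\Delta^j\Omega_v]$.

\subsection{A product subdomain}\label{ss:product}
Put $\nu=2j$, and let $a$ be the least integer with $12a>\nu+12$. Let $K$ be the sum of $a$ copies of the Leech lattice, and define
\[
M=\Z^4\oplus K,\qquad Q(x_1,x_2,x_3,x_4,\lambda)=x_1x_4-x_2x_3+Q(\lambda).
\]
This lattice has signature $(l,2)$, where $l=24a+2$ satisfies $2\nu<l\leq4p_0+46$.

Let $n_1\geq\dots\geq n_p$ be the list in which each positive integer $i$ occurs $h^{i,-i}$ times. Then $p_0$ is the last index for which $n_i$ is odd, and we abbreviate it by $*$. Put $L_*=M$. For $i\neq *$, let $L_i$ be $\Z^3$ with the quadratic form
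\[
x_1^2+x_2^2+x_3^2\quad(n_i\text{ even}),\qquad x_1^2-3x_2^2-3x_3^2\quad(n_i\text{ odd}).
\]
Both forms are anisotropic over $\Q$ and represent $1$. Put $V_i=L_i\otimes\Q$. The sum of the $V_i$ has the same negative index as $V$, and its dimension is at most $m-3$. By the Hasse--Minkowski theorem, there is an orthogonal decomposition
\[
V=V_0\oplus V_1\oplus\dots\oplus V_p
\]
with $V_0$ positive definite. We write $v=\sum v_i$ accordingly.

Choose an even lattice $L_0\subset V_0$, put $L'=\bigoplus_{i\geq0}L_i$, and let $L$ be any lattice contained in $2L'$. Then $L'\subset L^\vee$, and the set
\[
\Sigma=\{v\in L' : Q(v)=p,\ Q(v_i)\text{ is odd for }1\leq i\leq p\}
\]
is a union of sets $\Lambda(p,\mu)$. It suffices to prove the following.

\begin{proposition}\label{prop:nonzero}
The class $\kappa\in H^p(X,\Omega^p)$ of $\sum_{v\in\Sigma}[\Delta^j\Omega_v]$ is not zero.
\end{proposition}

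For even $n_i$, let $D_i$ be the conic of isotropic lines in $V_{i,\C}$. For odd $n_i$, let $D_i$ be a component of the space of isotropic lines $\C f$ with $(f,\bar f)<0$. Let $\mathcal L_i$ be the tautological line bundle on $D_i$, and let $f_i$ now denote a local generator of it. Giving $\mathcal L_i$ the Hodge type $(n_i,-n_i)$ defines a holomorphic embedding
\[
\phi:D_1\times\dots\times D_p\to\D,
\]
provided that we choose the appropriate component $D_*$. Each $F^t$ with $t\geq1$ is spanned by an initial segment of $f_1,\dots,f_p$, and these subspaces determine the filtration.

Choose small enough torsion-free congruence subgroups $\Gamma_i$ of the groups $SO(L_i)$, and put $X_i=\Gamma_i\backslash D_i$. We obtain a map $\phi:Y=\prod X_i\to X$. For $i\neq*$, the factor $X_i$ is a compact curve, because $V_i$ is anisotropic.

Suppose that $v\in\Sigma$ and that $\D_v$ meets the image of $\phi$. For $i\geq1$, the vector $v_i$ is then non-zero and orthogonal to $f_i$ at some point, so $Q(v_i)\geq1$. Since $Q(v)=p$, we get
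\begin{equation}\label{eq:norms}
v_0=0,\qquad Q(v_1)=\dots=Q(v_p)=1 .
\end{equation}
Conversely, every $v\in L'$ satisfying \eqref{eq:norms} lies in $\Sigma$.

\subsection{A differential operator along $Y$}\label{ss:operator}
We shall detect $\kappa$ by differentiating in directions normal to $Y$. For an isotropic vector $e\in V_{*,\C}$ and for $w=w_1+\dots+w_j$ with $w_i\in V_{i,\C}$, consider the Eichler transformation
\[
g_{w,e}(x)=x+(x,w)e-(x,e)w-Q(w)(x,e)e .
\]
Put $\Phi_e(z,w)=g_{w,e}\phi(z)$, where $z=(z_i)\in\prod D_i$. This point lies in $\D$ for small $w$. We have
\begin{equation}\label{eq:frame}
g_{w,e}f_i=
\begin{cases}
f_i+(w_i,f_i)e,&i<*,\\
f_*-(e,f_*)\bigl(w+Q(w)e\bigr),&i=*,\\
f_i,&i>*.
\end{cases}
\end{equation}
Adding a multiple of $f_i$ to $w_i$ changes $g_{w,e}f_*$ by a multiple of $g_{w,e}f_i$ and fixes the other vectors. So it does not change the flag. For fixed $z_1,\dots,z_j$, the map $\Phi_e$ therefore depends on $w_i$ only through its image in $V_{i,\C}/\C f_i$.

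Let $\beta$ be a holomorphic $p$-form near $\phi(z)$. Keep $z_1,\dots,z_j$ fixed, and take the component of $\Phi_e^*\beta$ that has degree one in each of $dw_1,\dots,dw_j,dz_*,\dots,dz_p$. Apply the partial exterior derivatives $d_{w_1}\cdots d_{w_j}$ to it and set $w=0$. We call the result $P_e\beta$. By the previous paragraph, its factor of index $i<*$ lies in
\[
\wedge^2(V_{i,\C}/\mathcal L_i)^\vee=\wedge^2\mathcal L_i^\perp\subset\wedge^2V_i\otimes\cO .
\]
This line subbundle is the image of $\Omega^1_{D_i}$ under the map dual to the action of $\mathfrak{so}(V_i)=\wedge^2V_i$, and we identify the two. Up to a non-zero constant, the principal part of $d\log(v_i,f_i)$ corresponds to that of $(v_i\wedge f_i)/(v_i,f_i)$.

Since $g_{w,te}=g_{tw,e}$, the expression $P_e\beta$ is homogeneous of degree $\nu$ in $e$. Let $\mathbb S$ be the space of holomorphic functions of degree $\nu$ on the isotropic cone of $V_{*,\C}$; equivalently, it is the space of traceless symmetric tensors of degree $\nu$. The construction is equivariant under $\prod\Gamma_i$. It therefore defines a $\C$-linear map of sheaves on $Y$,
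\[
P:\phi^{-1}\Omega^p_X\to\mathbb S\otimes\bigl(\Omega^1_{X_1}\boxtimes\dots\boxtimes\Omega^1_{X_p}\bigr),
\]
and hence maps on cohomology, with or without supports.

\begin{lemma}\label{lem:product}
Up to a non-zero constant, $P\kappa=\kappa_1\boxtimes\dots\boxtimes\kappa_p$. For $i\neq*$, the class $\kappa_i\in H^1(X_i,\Omega^1)$ is that of a non-zero effective divisor. The class $\kappa_*\in H^1(X_*,\mathbb S\otimes\Omega^1)$ is that of the principal part
\begin{equation}\label{eq:kappastar}
\sum_{v\in M,\ Q(v)=1}d\left(\frac{(e,f_*)^\nu}{(v,f_*)^\nu}\right).
\end{equation}
\end{lemma}

\begin{proof}
We can compute on \v Cech representatives. After pullback by $\Phi_e$ we may use the frame \eqref{eq:frame}. We may also compute in $\wedge^2V_i\otimes\cO$, because the inclusion of a subbundle is injective on local cohomology sheaves.

Put $\zeta_i=(v,g_{w,e}f_i)$. Then $\zeta_i=(v_i,f_i)$ for $i>*$, while
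\[
\zeta_i=(v_i,f_i)+(w_i,f_i)(e,v)\quad(i<*),\qquad
\zeta_*=(v_*-te,f_*),
\]
where $t=\sum_{i<*}\bigl((w_i,v_i)+Q(w_i)(e,v)\bigr)$. Only $\zeta_*$ depends on $z_*$. So the relevant component of $\bigwedge d\log\zeta_i$ is
\[
\bigwedge_{i<*}d_{w_i}\log\zeta_i\ \wedge\ d_{z_*}\log\zeta_*\ \wedge\ \bigwedge_{i>*}d\log\zeta_i .
\]
The operators $d_{w_i}$ kill every factor except the middle one, on which they act through $t$. At $w=0$ we obtain, up to sign,
\begin{equation}\label{eq:P}
\prod_{i<*}\frac{v_i\wedge f_i}{(v_i,f_i)}\ \cdot\ (e,v)^j\,\partial_e^j\,d\log(v_*,f_*)\ \cdot\ \prod_{i>*}d\log(v_i,f_i),
\end{equation}
where $\partial_e$ differentiates $v$ in the direction $e$.

All these operations commute with the Laplacian in $v$, so it remains to apply $\Delta^j$ to \eqref{eq:P}. The factors of index $i\neq*$ are harmonic in $v_i$, because $(f_i,f_i)=0$ and $f_i\wedge f_i=0$. If $\psi$ is harmonic, then the isotropy of $e$ gives
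\[
\Delta^j\bigl((e,v)^j\psi\bigr)=2^jj!\,\partial_e^j\psi .
\]
Thus $\Delta^j$ replaces the middle factor by $2^jj!\,\partial_e^{\nu}d\log(v_*,f_*)$. This is a non-zero multiple of $d\bigl((e,f_*)^\nu/(v_*,f_*)^\nu\bigr)$.

By \eqref{eq:norms}, the sum over $\Sigma$ now factors as a product of sums over the vectors $v_i\in L_i$ with $Q(v_i)=1$. For $i\neq*$ such vectors exist, and each function $(v_i,f_i)$ has a zero on $D_i$.
\end{proof}

Integrating over the compact curves $X_i$, we see that Proposition~\ref{prop:nonzero} will follow once we show that $\kappa_*\neq0$.

\subsection{Non-vanishing in signature $(l,2)$}\label{ss:FJ}
Write $f=f_*$, and let $\mathcal C$ be the cone of non-zero isotropic vectors over $D_*$. Let $O^+(M)$ be the stabilizer of $D_*$ in $O(M)$.

\begin{lemma}\label{lem:split}
If $\kappa_*=0$, then there is an $O^+(M)$-invariant meromorphic function $g$ on $\mathcal C$, homogeneous of degree $-\nu$, with principal part $\sum_{v\in M,\,Q(v)=1}(v,f)^{-\nu}$.
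\end{lemma}

\begin{proof}
If $\kappa_*=0$, then \eqref{eq:kappastar} is the principal part of a meromorphic section of $\mathbb S\otimes\Omega^1$ on $X_*$. It is enough to construct an equivariant holomorphic differential operator that is a left inverse of $g\mapsto d(f^{\otimes\nu}g)$. We can then apply it to this section and average over $O^+(M)/\Gamma_*$.

We use orthonormal coordinates $f_b$ on $V_{*,\C}$. If $G$ has degree $-1$, then on $\mathcal C$
\[
\sum_{b'}(f_b\partial_{b'}-f_{b'}\partial_b)(f_{b'}G)=l\,f_bG .
\]
Contraction with the vector fields of $\mathfrak{so}(V_*)$ therefore recovers $f^{\otimes\nu}g$ from its differential.

Next we use the Thomas operator \cite{BEG}, which is given on functions of degree $t$ by
\[
\mathsf D_b=(l+2t-2)\partial_b-f_b\sum_{b'}\partial_{b'}^2 .
\]
Direct differentiation shows that it preserves the ideal generated by $(f,f)$, so it acts on homogeneous functions on $\mathcal C$. It also shows that, for $G$ of degree $t$,
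\[
\sum_b\mathsf D_b(f_bG)=(l+t)(l+2t+2)\,G .
\]
Since $l>2\nu$, the constant is non-zero for $-\nu\leq t\leq-1$. Applying this identity $\nu$ times recovers $g$ from $f^{\otimes\nu}g$.
\end{proof}

\begin{lemma}\label{lem:FJ}
No function $g$ as in Lemma~\ref{lem:split} exists.
\end{lemma}

\begin{proof}
An automorphism of $M$ interchanges the two possible components $D_*$. So we may parametrize $D_*$ by
\[
f=(1,\tau,\sigma,\tau\sigma-Q(z),z),\qquad z\in K_\C,\quad \im\tau>0,\quad \eta:=\im\tau\,\im\sigma-Q(\im z)>0 .
\]
We have $(f,\bar f)=-4\eta$, and we regard $g$ as a function of $(\tau,z,\sigma)$.

We first locate the poles. Let $v=(x_1,\dots,x_4,\lambda)\in M$ satisfy $Q(v)=1$ and $(v,f)=0$. Then $v$ lies in the positive definite orthogonal complement of the real and imaginary parts of $f$. The projection of a real isotropic vector $\epsilon$ to this complement has square length $|(\epsilon,f)|^2/2\eta$. The Cauchy--Schwarz inequality gives $(v,\epsilon)^2\leq|(\epsilon,f)|^2/\eta$. In particular,
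\begin{equation}\label{eq:poles}
x_1^2\leq1/\eta,\qquad x_2^2\leq|\tau|^2/\eta .
\end{equation}

The lattice $K$ has no vector with $Q(\lambda)=1$. By \eqref{eq:poles}, $g$ is therefore holomorphic where $\eta>\max(1,|\tau|^2)$. In that region it has an expansion
\[
g=\sum_{t\in\Z}g_t(\tau,z)e^{2\pi it\sigma},
\]
whose coefficients are holomorphic on all of $\mathfrak H_1\times K_\C$. Invariance under the Jacobi subgroup of $O^+(M)$ shows that $g_t$ obeys the transformation laws of a Jacobi form of weight $\nu$ and index $t$ for $K$. For $t<0$, it is a section of a negative line bundle on the torus $K_\C/(K+\tau K)$, so it vanishes. Since $K$ is unimodular, we have
\[
g_1(\tau,z)=h(\tau)\,\vartheta_K(\tau,z),
\]
where $\vartheta_K$ is the Jacobi theta function of $K$. The function $h$ is holomorphic on $\mathfrak H_1$ and has weight $\nu-12a$ for $SL_2(\Z)$.

To find the behaviour of $h$ at the cusp, restrict to $z=0$ and $\im\tau,\im\sigma>1$. A vector $v$ as above now has $x_1=0$ and $x_2\im\sigma+x_3\im\tau=0$. Hence $x_2x_3\leq0$, and the equation $Q(\lambda)-x_2x_3=1$ forces $\lambda=0$ and $x_2x_3=-1$. It follows that
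\[
G(\tau,\sigma)=g(\tau,0,\sigma)-2\sum_{b\in\Z}(\sigma-\tau+b)^{-\nu}
\]
is holomorphic in this region. It has period one in each variable. It is also symmetric, because $\nu$ is even and the exchange of $x_2$ and $x_3$ lies in $O^+(M)$.

For $\im\sigma>\im\tau$, the subtracted term equals $C\sum_{t\geq1}t^{\nu-1}e^{2\pi it(\sigma-\tau)}$ with $C\neq0$. Thus the Laurent expansion of $G$ contains no negative power of $e^{2\pi i\sigma}$. By symmetry, it contains no negative power of $q=e^{2\pi i\tau}$ either. Comparing the coefficients of $e^{2\pi i\sigma}$, we get
\[
h(\tau)\,\vartheta_K(\tau,0)=Cq^{-1}+O(1).
\]
So $h$ has a simple pole at the cusp. Its product with the discriminant cusp form is then a non-zero holomorphic modular form of weight $\nu-12a+12<0$, which is impossible.
\end{proof}

Lemmas~\ref{lem:product}, \ref{lem:split} and \ref{lem:FJ} prove Proposition~\ref{prop:nonzero}, and with it Theorem~\ref{thm:B}(b).

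\begin{remarks}\label{rem:final}
\begin{enumerate}
\item A lower bound on $h^{0,0}$ that grows linearly with $p$ is necessary. If $p_0=p$, the coefficient of $y^{1-p}$ in $\widehat\Theta_1$ is a holomorphic modular form of weight $\frac m2-2(p-1)$. This weight is negative when $h^{0,0}<2p-4$. We have not tried to optimize the constants in $5p+48$.
\item Since the completion is unique, its coefficients lie in the span of the classes $Z(T,\mu)$. Under the hypotheses of Theorem~\ref{thm:B}(b) with $p_0\geq2$, some linear combination of these classes is therefore zero in $H^{2p}(X,\C)$ but non-zero in $H^p(X,\Omega^p)$ and in $H^{p,p}_{BC}(X)$.
\item For $v\neq0$, the normalized $(p,p)$-component of the superconnection form $\varphi^0(v)$ of \cite{Garcia} differs from $\delta_{\D_v}$ by $\ddb$ of a current with Gaussian decay \cite[\S2]{GS}. For $v=0$ it is the top Chern form of $\cE$. In bidegree $(p,p)$, the Fourier coefficients of Garcia's theta series thus have the Bott--Chern classes $Z(T,\mu)$, and Theorem~\ref{thm:B}(b) applies to them.
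\end{enumerate}
\end{remarks}

\appendix
\section{Bott--Chern cohomology}

We collect two standard facts that reduce questions about Bott--Chern cohomology to Dolbeault cohomology; see also \cite{Schweitzer,Stelzig}.

\begin{lemma}\label{lem:cone}
A morphism of bounded double complexes that is an isomorphism on $\partial$- and $\db$-cohomology is an isomorphism on $H^{d,d}_{BC}$. A finite set of commuting endomorphisms that acts nilpotently on $\partial$- and $\db$-cohomology acts nilpotently on $H^{d,d}_{BC}$.
\end{lemma}

\begin{proof}
Let $C$ be the cone, shifted by $-1$, of the difference map
\[
A^{\geq d,\bullet}\oplus A^{\bullet,\geq d}\to A
\]
of total complexes. This map has kernel $A^{\geq d,\geq d}$ and cokernel $A^{<d,<d}$. We obtain an exact sequence
\[
H^{2d-2}(A^{<d,<d})\xrightarrow{\ \pm\ddb\ }H^{2d}(A^{\geq d,\geq d})\to H^{2d}(C)\to0,
\]
which identifies $H^{2d}(C)$ with $H^{d,d}_{BC}(A)$. The complex $C$ has a finite functorial filtration whose graded pieces are shifts of rows and columns of $A$. Both assertions follow from the associated long exact sequences.
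\end{proof}

\begin{lemma}\label{lem:smooth}
Let $g$ be a current of type $(d-1,d-1)$ on a complex manifold, and let $O$ be an open neighbourhood of its support. If $\ddb g$ is smooth, then it equals $\ddb\beta$ for a smooth form $\beta$ supported in $O$.
\end{lemma}

\begin{proof}
The closed subsets of the manifold that are contained in $O$ form a paracompactifying family. Forms and currents give fine resolutions of the sheaves of holomorphic forms and of their conjugates. So the inclusion of forms into currents, both with supports in this family, is an isomorphism on $\db$- and $\partial$-cohomology. Now apply Lemma~\ref{lem:cone}.
\end{proof}

\end{document}
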